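\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Non-real roots of the spectral polynomial]{The number of non-real roots of the spectral polynomial of the Darboux-Treibich-Verdier potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa(b)$ be the number of conjugate pairs of non-real roots of the spectral polynomial of the Darboux-Treibich-Verdier potential on the rectangular torus with $\tau=ib$. Chen, Fu and Lin determined when $\kappa(b)\geq1$ and asked for its value for large $b$. We give an explicit integer $\nu=\nu(n_0,n_1,n_2,n_3)$ such that $\nu\leq\kappa(b)\leq2\nu$ for every $b>0$, and $\kappa(b)=\nu$ for all large and all small $b$. We also find all the potentials for which $\kappa$ is independent of $b$. The remaining (anti)periodic eigenvalues are always real, and for every $b$ at most $\nu$ real values of the spectral parameter give unitary monodromy.
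\end{abstract}
\maketitle

\section{Introduction}

Let $\wp(z)=\wp(z;\tau)$ be the Weierstrass function of the lattice $\Z+\Z\tau$, and put $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. Throughout, $\tau=ib$ with $b>0$. For a nonzero $\n=(n_0,n_1,n_2,n_3)\in\Z_{\geq0}^4$, the \emph{Darboux-Treibich-Verdier potential} is
\[
q^{\n}(z;\tau):=-\sum_{k=0}^3n_k(n_k+1)\wp\left(z+\tfrac{\omega_k}2;\tau\right).
\]
It is a finite-gap potential: $H=d^2/dz^2+q^{\n}$ commutes with monic differential operators of odd order. Among those of the least order $2g+1$ there is one, $\mathcal P$, which has elliptic coefficients and satisfies $\mathcal P^2=Q(H)$. The monic polynomial $Q(E)=Q^{\n}(E;\tau)$ of degree $2g+1$ is the \emph{spectral polynomial}. Its coefficients are real; see \cite{CFL,GW,Tak}.

Consider the Hill operator
\[
L=\frac{d^2}{dx^2}+q^{\n}(x+z_0;\tau)\quad\text{in }L^2(\R,\C),
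\]
where the line $z_0+\R$ avoids the poles. Its spectrum $\sigma(L)$ is a finite union of arcs whose finite end points are roots of $Q$, and every root of $Q$ is an (anti)periodic eigenvalue \cite{GW}. Translation by $\frac12$ replaces $\n$ by $(n_1,n_0,n_3,n_2)$ and changes neither $Q$ nor $\sigma(L)$. We therefore always assume
\begin{equation}\label{delta}
\delta:=\tfrac12(n_0+n_3-n_1-n_2)\geq0 .
\end{equation}

\subsection{Non-real roots}
Denote by $\kappa(b)$ the number of roots of $Q^{\n}(\cdot;ib)$ in $\C_+=\{\im E>0\}$, counted with multiplicity. For the Lam\'e potential $\kappa\equiv0$ \cite{Ince}. Sufficient conditions for $\kappa\equiv0$ were found in \cite{CKLT}, and Chen and Lin \cite{CL} characterized the $\n$ for which the roots are real and distinct for every $b$. Chen, Fu and Lin then proved the following.

\medskip
\noindent{\bf Theorem A.} \cite[Theorem 1.1]{CFL} \emph{If $\min\{n_0,n_3,\delta\}\geq1$, then $\kappa(b)\geq1$ for all $b>0$. Otherwise $\kappa(b)=0$ for all $b>0$.}
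\medskip

They left the next question open, asking for the answer at least for large $b$.

\medskip
\noindent{\bf (Q)}: \emph{How many pairs of non-real roots does $Q^{\n}(\cdot;ib)$ have?}
\medskip

Up to an additive constant, $\n=(n,0,0,n)$ gives the Lam\'e potential of a rhombic lattice, whose spectrum was studied for $n=2$ in \cite{CFL2} and for $n=3$ in \cite{Fu}. For Heun's equation, Eremenko, Gabrielov and Tarasov \cite{EGT} bounded the number of non-real accessory parameters from \emph{above} by means of Jacobi matrices. The main point of this paper is a sharp bound from \emph{below}, valid on every rectangular torus.

Following \cite{EG}, call $\n$ \emph{special} if $\delta$ is an odd integer and $\delta\leq\min\{n_0,n_3\}$. Define
\begin{align*}
&\nu:=\left\lceil\tfrac12\min\{n_0,n_3,\lfloor\delta\rfloor\}\right\rceil,\quad \nu^+:=2\nu&&\text{if $\n$ is not special},\\
&\nu^+:=\min\{n_0,n_3,n_1+\delta,n_2+\delta\},\quad\nu:=\nu^+-\tfrac{\delta-1}2&&\text{if $\n$ is special}.
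\end{align*}
In both cases $\nu^+\leq2\nu$.

\begin{theorem}\label{main}
For every $\n$ the following hold.
\begin{itemize}
\item[(1)] $\nu\leq\kappa(b)\leq\nu^+$ for all $b>0$.
\item[(2)] If $b$ is sufficiently large or sufficiently small, then $\kappa(b)=\nu$ and all roots of $Q$ are simple.
\item[(3)] The following are equivalent:
\begin{itemize}
\item[(a)] $\kappa(b)$ does not depend on $b$;
\item[(b)] all roots of $Q^{\n}(\cdot;ib)$ are simple for every $b>0$;
\item[(c)] $\nu=0$ or $n_0+n_3=n_1+n_2+2$.
\end{itemize}
\end{itemize}
\end{theorem}

Since $\nu\geq1$ exactly when $\min\{n_0,n_3,\delta\}\geq1$, part (1) contains Theorem A. Part (2) solves the problem posed in \cite{CFL}. If $n_0+n_3=n_1+n_2+2$, we get
\[
\kappa(b)=\min\{n_0,n_3,n_1+1,n_2+1\}\quad\text{for every }b>0 .
\]
For instance, $Q^{(k+1,k,k,k+1)}$ has degree $2k+3$ and exactly one real root on every rectangular torus.

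The bound $\nu^+$ is attained for all $\n=(n,0,0,n)$; see Remark \ref{sharp}. We do not know whether it is attained for every $\n$, and when (c) fails we do not locate the values of $b$ at which $\kappa$ jumps.

\subsection{Location of (anti)periodic eigenvalues}
As in \cite{CFL}, let $\sigma_p(L)$ be the set of (anti)periodic eigenvalues of $L$ that are not roots of $Q$. Its position was found there for $\nu=0$, and the case $\nu\geq1$ was raised as a further problem. This case is related to the set
\[
\mathcal U(b):=\{E\in\R\mid\text{the monodromy of $Hy=Ey$ is conjugate into }SU(2)\}.
\]
The points of $\mathcal U(b)$ correspond to the spherical rectangles of modulus $b$ with angles $\pi(n_k+\frac12)$, taken in the cyclic order $k=0,1,3,2$; see \cite[Section 1]{EG}. By classifying the nets of these rectangles, Eremenko and Gabrielov proved a result which in our notation reads as follows.

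\medskip
\noindent{\bf Theorem B.} \cite[Theorem 1.5 and Remark 1.6]{EG} \emph{$\#\mathcal U(b)=\nu$ if $b$ is sufficiently large or sufficiently small.}
\medskip

So the integer $\nu$ is theirs, and Theorem \ref{main} gives it a spectral meaning. Our proofs do not use Theorem B. They show that its count is an upper bound for every modulus.

\begin{theorem}\label{second}
For every $\n$ and every $b>0$ the following hold.
\begin{itemize}
\item[(1)] Each point of $\sigma_p(L)$ is real and has algebraic multiplicity two.
\item[(2)] $\#\mathcal U(b)\leq2\nu-\kappa(b)\leq\nu$.
\item[(3)] At most $\nu$ points of $\sigma_p(L)$ lie outside the real bands $\{E\in\R\mid Q(E)\leq0\}$. There are exactly $\nu$ such points for small $b$, and none for large $b$.
\end{itemize}
\end{theorem}

For the Lam\'e equation of index $n$ on an arbitrary torus, Chen and Lin \cite{CL2} recently bounded the number of all complex $E$ with unitary monodromy by $n$. Part (2) concerns real $E$ only, but covers every $\n$.

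Several ideas come from earlier work. The joint use of the two periods, and the fact that a spectrum contains no closed curve, are central in \cite{CL,CFL}. The limit $b\to\infty$ is used in \cite{Tak,CFL}. The new ingredient is the monodromy along the \emph{diagonals} $1\pm\tau$. One diagonal yields a function mapping $\C_+$ into itself. The other yields a family of arcs in $\C_+$, whose number does not depend on $b$, and each of which must end at a non-real root of $Q$.

Section \ref{s2} collects the spectral theory that we need. The arcs are constructed in Section \ref{s3}. They are counted in Section \ref{s4}, which proves Theorem \ref{main}. Theorem \ref{second} is proved in Section \ref{s5}.

\section{Spectral theory}\label{s2}

Consider the generalized Lam\'e equation
\begin{equation}\label{GLE}
y''(z)=\left(E-q^{\n}(z;\tau)\right)y(z).
\end{equation}
The potential is even about $\omega_k/2$. Hence there is a basis of solutions with orders $-n_k$ and $n_k+1$ at that point, and with the corresponding parities. In particular all solutions are meromorphic in $\C$.

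For a period $\omega$, let $M_\omega(E)\in SL(2,\C)$ be the matrix of $y\mapsto y(\cdot+\omega)$ in the basis normalized at a fixed regular point, and let $\Delta_\omega=\operatorname{tr}M_\omega$. These are entire in $E$ and continuous in $b$. The (anti)periodic eigenvalues of $L$, with their algebraic multiplicities, are the zeros of $\Delta_1^2-4$. The symmetry $y(z)\mapsto\overline{y(\bar z)}$ shows that $\Delta_1$ and $\Delta_\tau$ are real on $\R$. The standard estimate for Hill's equation on a line without poles gives
\begin{equation}\label{asym}
\Delta_\omega(E)=2\cosh(\omega\sqrt E)+O\big(|E|^{-1/2}e^{|\re(\omega\sqrt E)|}\big),\qquad\omega=1,\tau,
\end{equation}
as $E\to\infty$, locally uniformly in $b$.

The next lemma is a matrix form of a known factorization; cf. \cite[Theorem 4.1]{GW}.

\begin{lemma}\label{X}
There are a traceless matrix polynomial $X(E)$, nowhere zero, and entire functions $s_\omega$ such that
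\[
X^2=QI,\qquad M_\omega=\tfrac12\Delta_\omega I+s_\omega X,\qquad\Delta_\omega^2-4=4s_\omega^2Q .
\]
\end{lemma}

\begin{proof}
Let $X$ be the matrix of $\mathcal P$ on the solutions of \eqref{GLE}. It is polynomial in $E$, commutes with $M_\omega$, and satisfies $X^2=QI$. If $\operatorname{tr}X\not\equiv0$, the Cayley-Hamilton theorem makes $X$ scalar and $Q$ a square, although $\deg Q$ is odd. If $X(E_0)=0$, then $\mathcal P=\widetilde{\mathcal P}(H-E_0)$ with $\widetilde{\mathcal P}$ commuting with $H$, against the minimality of the order. Thus $X(E)$ is never scalar, and its commutant is spanned by $I$ and $X(E)$. The last formula is $\det M_\omega=1$.
\end{proof}

Let $\alpha_k\in\{-n_k,n_k+1\}$ with $\sum_{k=0}^3\alpha_k$ even, and put $d(\alpha)=1-\frac12\sum\alpha_k$. The eight such $\alpha$ form four pairs $\{(\alpha_k),(1-\alpha_k)\}$, with opposite values of $d$. Choose from each pair one $\alpha$ with $d(\alpha)\geq0$. Write $e_k=\wp(\omega_k/2)$.

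\medskip
\noindent{\bf Theorem 2.A.} (\cite[Sections 3, 4, 6]{Tak}; see also \cite[Section 3]{CKLT}) \emph{For each of these four $\alpha$, the operator $H$ preserves the space $\mathcal V_\alpha$ with basis
\begin{equation}\label{basis}
(\wp-e_2)^r\prod_{k=1}^3(\wp-e_k)^{\alpha_k/2},\qquad0\leq r<d(\alpha),
\end{equation}
and $Q$ is the product of the four monic characteristic polynomials.}
\medskip

The translations by $1$ and $\tau$ act on $\mathcal V_\alpha$ as $(-1)^{\alpha_2+\alpha_3}$ and $(-1)^{\alpha_1+\alpha_3}$, and each pair of signs occurs once. Put
\[
\eta:=(-1)^{n_0+n_3},\qquad a:=\Delta_1,\quad c:=\eta\Delta_\tau,\qquad s:=s_1,\quad\tilde s:=\eta s_\tau .
\]
We write $Q=P_1P_2P_3P_4$, where the factors are labelled so that
\[
(a,c)=(2,2),\ (2,-2),\ (-2,2),\ (-2,-2)
\]
at the roots of $P_1,P_2,P_3,P_4$ respectively. The $P_k$ are real and pairwise coprime, and they are continuous in $b$. Let $d_k=\deg P_k$.

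\begin{lemma}\label{factor}
There are real entire functions $D_\pm,F_\pm$ of order at most $\frac12$ such that
\begin{equation}\label{fac}
\begin{aligned}
a-2&=P_1P_2D_+^2,&a+2&=P_3P_4D_-^2,&2s&=D_+D_-,\\
2-c&=P_1P_3F_+^2,&2+c&=P_2P_4F_-^2,&2\tilde s&=iF_+F_- .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{sign}
a^2-4=Q\,(D_+D_-)^2,\qquad c^2-4=-Q\,(F_+F_-)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{X}, $(a-2)/(P_1P_2)$ and the three similar quotients are real entire functions whose zeros have even order. By \eqref{asym} there are arbitrarily large $E>0$ with $a>2$ and $|c|<2$. All four quotients are positive there, so they have real entire square roots. The formulas for $s$ and $\tilde s$ hold after a choice of signs.
\end{proof}

\begin{lemma}\label{degrees}
Put $\ell:=\frac12(d_1+d_4-d_2-d_3-1)$ and $h:=\min\{d_1,d_4\}$. Then
\begin{align*}
\ell&=\min\{n_0,n_3,n_1+\delta,n_2+\delta\},&h&=\delta&&\text{if }\delta\in\Z,\\
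\ell&=\min\{n_0,n_3,\delta-\tfrac12\},&h&=\delta+\tfrac12+\min\{n_1,n_2\}&&\text{if }\delta\notin\Z .
\end{align*}
Consequently
\begin{equation}\label{nu}
\nu=\#\{m\in\Z\mid1\leq m\leq\ell,\ \min\{m,h\}\text{ is odd}\}.
\end{equation}
If $\nu\geq1$ and $\delta\neq1$, then $\ell\geq1$ and $h\geq2$.
\end{lemma}

\begin{proof}
The space $\mathcal V_\alpha$ belongs to $P_1$ or $P_4$ exactly when $\alpha_0+\alpha_3\equiv n_0+n_3\pmod2$. In
\[
2d(\alpha)=(1-\alpha_0-\alpha_3)+(1-\alpha_1-\alpha_2),
\]
the first bracket is therefore $\pm(n_0+n_3+1)$ for $P_1,P_4$, and $\pm(n_0-n_3)$ for $P_2,P_3$. Write $\{\xi,\xi'\}=\{n_1+n_2+1,|n_1-n_2|\}$ with $\xi\equiv n_0+n_3+1\pmod 2$. The second bracket is $\pm\xi$ for $P_1,P_4$, and $\pm\xi'$ for $P_2,P_3$. Since $\xi\leq n_0+n_3+1$ by \eqref{delta},
\[
d_1+d_4=n_0+n_3+1,\quad2h=n_0+n_3+1-\xi,\quad d_2+d_3=\max\{|n_0-n_3|,\xi'\}.
\]
Also $\xi=n_1+n_2+1$ exactly when $\delta\in\Z$. This gives $\ell$ and $h$.

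The right side of \eqref{nu} is $\ell-\frac{h-1}2$ if $h$ is odd and $h\leq\ell$, which is the special case. Otherwise it is $\lceil\frac12\min\{\ell,h\}\rceil$, and $\min\{\ell,h\}=\min\{n_0,n_3,\lfloor\delta\rfloor\}$. The last assertion is clear from the formulas.
\end{proof}

\begin{remark}\label{dual}
The substitution $z=\tau w$ turns \eqref{GLE} into the equation with data
\[
\big((n_0,n_2,n_1,n_3),\ i/b,\ -b^2E\big).
\]
It interchanges $\Delta_1$ and $\Delta_\tau$, and it multiplies the roots of $Q$ by $-b^2$ \cite[Lemma 3.7]{CL}. So it reverses the sign of $Q$ on $\R$. It preserves $\delta$, $\nu$, the number of non-real roots and unitarity of the monodromy. Statements for large $b$ thus give statements for small $b$.
\end{remark}

\section{Monodromy along the diagonals}\label{s3}

Condition \eqref{delta} enters the analysis through the following lemma.

\begin{lemma}\label{diag}
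If $M_{1+\tau}(E)=\eta I$, then $E\in\C_+$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, consider \eqref{GLE} with $n_k$ replaced by $l_k=tn_k$, on the rectangle with vertices $\omega_k/2$. Let $u_0$ and $u_3$ be the normalized Frobenius solutions with exponent $l_0+1$ at $0$ and exponent $l_3+1$ at $\omega:=\omega_3/2$. Their Wronskian $W_t(E)$ is entire in $E$ and continuous in $(E,t)$.

{\bf Step 1.} $W_t$ has no real zero.

Suppose that $E$ is real and $u=u_0$ is a multiple of $u_3$. The potential is real on the four sides, and each side ends at $0$ or $\omega$. So on each side $u$ is a constant multiple of a real function. Hence $w=u'/u$ is real on the horizontal sides and purely imaginary on the vertical sides. By reflection, $w$ extends to a doubly periodic meromorphic function off the half periods, and all its poles there have residue $1$.

Since $w$ is single-valued, $u$ is an eigenvector of the local monodromy at the regular singular point $\omega_k/2$. Thus $w$ has at most a simple pole there, with residue $-l_k$ or $l_k+1$. For $k=0,3$ the residue is $l_k+1$. The sum of the residues of the elliptic function $w$ is then at least $l_0+l_3+2-l_1-l_2\geq2$, which is impossible.

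{\bf Step 2.} The zeros of $W_t$ with $\im E\leq0$ are bounded uniformly in $t$.

At a zero, $v(r)=u_0(r\omega)$ satisfies
\[
v''=\Big(\frac{l_0(l_0+1)}{r^2}+\frac{l_3(l_3+1)}{(1-r)^2}+O(1)+\omega^2E\Big)v,\qquad0<r<1,
\]
with exponents $l_0+1$ and $l_3+1$ at the ends. The $O(1)$ term is bounded independently of $r,t,E$. Multiplying by $\bar v$ and integrating, we find that $E$ lies within a fixed distance of the ray $\omega^{-2}(-\infty,0)$. This ray lies in $\C_+$, so Step 2 follows.

{\bf Step 3.} By Steps 1 and 2 and the argument principle, the number of zeros of $W_t$ in the lower half plane is independent of $t$. The zeros of $W_0$ are $-m^2\pi^2/\omega^2\in\C_+$, $m\geq1$. So all zeros of $W_1$ lie in $\C_+$.

Now let $t=1$ and $M_{1+\tau}(E)=\eta I$. Then
\[
u_0(\omega_3-z)=\eta u_0(-z)=(-1)^{n_3+1}u_0(z).
\]
Thus $u_0$ has the parity of $u_3$ about $\omega$, and $W_1(E)=0$.
\end{proof}

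Define
\[
U:=P_2D_+F_-,\quad V:=P_3D_-F_+,\quad Y:=P_1D_+F_+,\quad Z:=P_4D_-F_-,
\]
and put $N:=V/U$, $T:=Y/Z$. By \eqref{fac},
\begin{gather*}
UZ=2s(2+c),\qquad VY=2s(2-c),\\
UY=-2i\tilde s(a-2),\qquad VZ=-2i\tilde s(a+2).
\end{gather*}
These relations and \eqref{fac} give
\begin{gather}
\frac TN=\frac{a-2}{a+2},\qquad TN=\frac{2-c}{2+c},\label{TN}\\
P_1P_4(U^2+V^2)=4(a-c),\qquad(U+iV)(Z-iY)=8(s+\tilde s),\label{id1}\\
(U-iV)(Z-iY)=4(cs-a\tilde s)=8\eta\,s_{1-\tau}.\label{id2}
\end{gather}
For the last equality, expand $M_{1-\tau}=\eta(\frac a2I+sX)(\frac c2I-\tilde sX)$.

\begin{proposition}\label{nev}
The function $U-iV$ has no zeros in $\overline{\C_+}$, and $N(\C_+)\subset\C_+$. The functions $P_2,P_3,D_+,D_-,F_+,F_-$ have only real simple zeros, and no two of them vanish at the same point. The functions $Y$ and $Z$ have no common zero.
\end{proposition}

\begin{proof}
Let $G=U+iV$. At a zero of $G$, \eqref{id1} gives $a=c$ and $s=-\tilde s$. This means $M_1=(\eta M_\tau)^{-1}$, so the zero lies in $\C_+$ by Lemma \ref{diag}. Hence all zeros of $U-iV=\overline{G(\bar E)}$ lie in the lower half plane, and $U,V$ have no common zero.

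We now use the Hermite-Biehler argument (cf. \cite[Chapter VII]{Levin}). The function $G$ is not constant, because $a-c$ is not a polynomial. Its order is less than $1$, so $G(E)=G(0)\prod(1-E/\zeta_m)$ with $\zeta_m\in\C_+$. Therefore $|G(E)|<|G(\bar E)|$ for $E\in\C_+$, that is, $\im(\overline UV)>0$ there. So $U$ and $V$ have only real zeros, and $N(\C_+)\subset\C_+$. A meromorphic function with this property has only simple zeros and poles on $\R$. Thus $UV$ has only simple zeros.

Finally, \eqref{fac} shows that $Z\neq0$ at the roots of $P_1$, and $Y\neq0$ at the roots of $P_4$. The other factors of $Y$ and $Z$ have just been treated.
\end{proof}

In particular, the zeros of $T$ in $\C_+$ are the roots of $P_1$ there, and its poles in $\C_+$ are the roots of $P_4$ there, with the same multiplicities. If $\kappa_1$ and $\kappa_4$ denote their numbers, then $\kappa=\kappa_1+\kappa_4$.

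\begin{lemma}\label{K}
Let $K:=\{E\in\C\mid|a(E)|\leq2,\ |c(E)|\leq2\}$.
\begin{itemize}
\item[(1)] $K$ is bounded, locally uniformly in $b$.
\item[(2)] If $E\in\C_+$ and $T(E)=-it$ with $t>0$, then $E\in K$.
\item[(3)] No path in $K$ joins two distinct real points and otherwise lies in $\C_+$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|E|$ is large, then $|\re\sqrt E|$ or $|\im\sqrt E|$ is large. So (1) follows from \eqref{asym}.

In (2), both $T/N=-it/N$ and $-TN=itN$ have negative real part, because $\im N>0$. By \eqref{TN} these numbers are $\frac{a-2}{a+2}$ and $\frac{c-2}{c+2}$. Hence $|a|<2$ and $|c|<2$.

A path as in (3) contains a simple arc with the same ends. This arc and its conjugate form a Jordan curve in $K$. By the maximum principle, $|a|<2$ and $|c|<2$ inside the curve. The inside is connected and symmetric, so it contains a real point. This contradicts \eqref{sign}.
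\end{proof}

The following result is the key step of the paper.

\begin{proposition}\label{arcs}
The number $\nu_*$ of zeros of $s_{1-\tau}$ in $\C_+$ is finite and independent of $b$. There are continuous arcs $\gamma_1,\dots,\gamma_{\nu_*}:[0,\infty]\to K$ with the following properties.
\begin{itemize}
\item[(1)] For $0<t<\infty$, the points $\gamma_m(t)$ are the solutions of $T=-it$ in $\C_+$, listed with multiplicity.
\item[(2)] Each arc starts at a zero of $T$ and ends at a pole of $T$. A root of $Q$ in $\C_+$ of multiplicity $r$ is an end point of exactly $r$ arcs, and all other end points are real.
\item[(3)] Each arc has at most one real end point.
\end{itemize}
Consequently,
\begin{equation}\label{bounds}
\max\{\kappa_1,\kappa_4\}\leq\nu_*\leq\kappa_1+\kappa_4\qquad\text{for all }b>0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{id2} and Proposition \ref{nev}, $s_{1-\tau}$ has no real zeros, and its zeros in $\C_+$ are the solutions of $T=-i$, with multiplicity. They lie in $K$, so they are bounded locally uniformly in $b$. The entire function $s_{1-\tau}^2=(\Delta_{1-\tau}^2-4)/(4Q)$ is continuous in $b$, by Cauchy's formula on large circles. The argument principle on a large half disc shows that $\nu_*$ is constant.

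For $t>0$, the function $Y+itZ$ has no real zeros, and its zeros in $\C_+$ lie in $K$. So their number is $\nu_*$ for every $t$. An unordered tuple depending continuously on a real parameter can be listed by continuous functions \cite[Chapter II, \S5.2]{Kato}. This gives (1).

As $t\to0$, the cluster set of $\gamma_m(t)$ is connected and consists of zeros of $T$ in the compact set $K$. It is therefore a single point. The same holds for poles as $t\to\infty$. Near a zero or pole of order $r$, the equation $T=-it$ has exactly $r$ solutions for small or large $t$ respectively. This proves (2).

The two end points of an arc are distinct, so (3) follows from Lemma \ref{K}(3). By (2), exactly $\kappa_1$ arcs start in $\C_+$ and exactly $\kappa_4$ arcs end in $\C_+$. By (3), each arc does at least one of these. This is \eqref{bounds}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

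We compute $\nu_*$ in the trigonometric limit $b\to\infty$. Put
\[
C:=\frac{\pi^2}3\sum_{k=0}^3n_k(n_k+1),\qquad\lambda_j:=C-j^2\pi^2 .
\]
Let $k\mapsto k'$ interchange $1$ with $2$ and $3$ with $4$, and define
\[
J_k:=\{d_{k'}-d_k+1+2r\mid0\leq r<d_k\}.
\]
Parts (1) and (2) of the next lemma are essentially known; cf. \cite[Section 4]{CFL} and \cite{Tak}.

\begin{lemma}\label{limit}
As $b\to\infty$, the following hold.
\begin{itemize}
\item[(1)] $P_k\to\prod_{j\in J_k}(E-\lambda_j)$. Moreover, $d_1+d_2$ is odd and $d_3+d_4$ is even.
\item[(2)] $a\to2\cos\sqrt{C-E}$ locally uniformly in $\C$.
\item[(3)] $|c|\to\infty$ locally uniformly in $\C\setminus[C,\infty)$, outside a discrete subset of this domain.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Up to constant factors, the functions \eqref{basis} converge near $z=\frac14$ to
\[
(\cot\pi z)^{\alpha_1}(\sin\pi z)^{-j},\qquad j=\alpha_2+\alpha_3+2r .
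\]
These limits are linearly independent, so the matrix of $H$ converges to the matrix of the limit operator on their span. As $\im z\to+\infty$, they behave like multiples of $e^{\pi ijz}$, and the limit potential tends to $C$. So the limit matrix is triangular, with diagonal entries $\lambda_j$.

Put $x=1-\alpha_0-\alpha_1$ and $y=1-\alpha_2-\alpha_3$. Then $d_k=\frac12(x+y)$, and $j$ runs from $1-y$ to $x-1$ in steps of two. Replacing $\alpha_2,\alpha_3$ by $1-\alpha_2,1-\alpha_3$ leads to the factor $P_{k'}$, so $d_{k'}=\frac12|x-y|$. Hence $j$ runs over $J_k$ or $-J_k$. Also $d_k+d_{k'}\equiv y\pmod2$, and $y$ is odd exactly for $k=1,2$.

(2) The potential tends to $C$ uniformly on the line $\im z=b/4$.

(3) Let $\beta=\sqrt{C-E}$ with $\re\beta>0$. On the line $z=\frac14+it$, equation \eqref{GLE} reads $y_{tt}=(\beta^2+v_b)y$, where $v_b(t)=q^{\n}(\frac14+it)-C$. The expansion of $\wp$ in the functions $\sin^{-2}\pi(z+m\tau)$ gives
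\[
v_b(t)=O\big(e^{-2\pi\operatorname{dist}(t,\frac b2\Z)}\big)\quad\text{uniformly for }b\geq1,
\]
and shows that $v_b(t)$ and $v_b(t+\frac b2)$ converge pointwise. The vector $\phi=e^{-\beta t}(y_t+\beta y,\,y_t-\beta y)^{\mathsf T}$ satisfies
\[
\phi_t=\left[\begin{pmatrix}0&0\\0&-2\beta\end{pmatrix}+\frac{v_b}{2\beta}\begin{pmatrix}1&-1\\1&-1\end{pmatrix}\right]\phi .
\]
The unperturbed propagator $\operatorname{diag}(1,e^{-2\beta t})$ has norm $1$ for $t\geq0$ and tends to $\operatorname{diag}(1,0)$.

Expand the transfer matrices over $[-\frac b4,\frac b4]$ and $[\frac b4,\frac{3b}4]$ in powers of $v_b$. The $m$th terms are bounded by $(\mathrm{const}/|\beta|)^m/m!$. By dominated convergence, the two matrices tend to $\operatorname{diag}(f_0(\beta),0)$ and $\operatorname{diag}(f_1(\beta),0)$, where $f_0,f_1=1+O(1/\beta)$ as $\beta\to\infty$. The convergence is locally uniform by Vitali's theorem. Thus $e^{-\beta b}\Delta_\tau\to f_0f_1$, a holomorphic function which is not identically zero.
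\end{proof}

Let $B_j$ be the disc $|E-\lambda_j|<\rho$, for $0\leq j\leq2g+1$. By Lemma \ref{limit}(3), we can fix $\rho\in(0,1)$ so that for all large $b$
\begin{equation}\label{circle}
|c|>2\quad\text{on }\partial B_j,\qquad j\geq1 .
\end{equation}
By Lemma \ref{limit}(1), for large $b$ all roots of $Q$ lie in these discs, and $B_0$ contains exactly one root, which is real. For $j\geq1$, let $\{k,k'\}$ be $\{1,2\}$ if $j$ is even and $\{3,4\}$ if $j$ is odd, ordered so that $d_k\geq d_{k'}$. There are three cases:
\begin{itemize}
\item[(i)] $j>d_k+d_{k'}$. Then $B_j$ contains no root.
\item[(ii)] $d_k-d_{k'}<j<d_k+d_{k'}$. Then the roots in $B_j$ are one root of $P_k$ and one of $P_{k'}$. Both are real.
\item[(iii)] $j<d_k-d_{k'}$. Then the roots in $B_j$ are two roots of $P_k$.
\end{itemize}
In particular, $Q<0$ at the real points that lie to the left of $B_0$ and outside the discs. A closed interval between two consecutive real roots will be called a \emph{bounded band} if $Q<0$ inside it, and a \emph{bounded gap} if $Q>0$ inside it.

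\begin{proposition}\label{large}
We have $\nu_*=\nu$. For large $b$ the following hold.
\begin{itemize}
\item[(1)] All roots of $Q$ are simple, and $\kappa(b)=\nu$.
\item[(2)] On each bounded gap, $c$ takes both values $\pm2$.
\item[(3)] Each disc $B_j$ with non-real roots contains a real point at which $Q<0$ and $|c|=2$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1.} $\kappa(b)=\nu_*$ for large $b$.

Each arc $\gamma_m$ has a non-real end point, which lies in some $B_j$ with $j\geq1$. By \eqref{circle} the whole arc stays in $B_j$. This disc contains only one root of $Q$ in $\C_+$. So each arc has exactly one non-real end point, and Proposition \ref{arcs}(2) gives the claim.

{\bf Step 2.} We decide whether the roots in case (iii) are real.

Let $c=2\epsilon$ at the roots of $P_k$, where $\epsilon=\pm1$. By \eqref{circle} and Rouch\'e's theorem, $c(x_j)=-2\epsilon$ for some $x_j\in B_j$. This point is not a root of $Q$. So it is a zero of $F_{-\epsilon}$, and it is real by Proposition \ref{nev}.

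By \eqref{fac}, $2+\epsilon c=RF_{-\epsilon}^2$, where $R=P_2P_4$ if $\epsilon=1$ and $R=P_1P_3$ if $\epsilon=-1$. Let $\mu_j$ be the number of roots of $R$ in $B_0\cup\dots\cup B_{j-1}$. Then $R$ has the sign $(-1)^{\mu_j}$ on the diameter $\overline{B_j}\cap\R$.

If $\mu_j$ is odd, then $\epsilon c\leq-2$ on the diameter. So the two roots are non-real, and $Q(x_j)<0$.

If $\mu_j$ is even, then $\epsilon c\geq-2$ on the diameter, so $\epsilon c>2$ at its ends. Thus $2-\epsilon c$ changes sign on each side of $x_j$. By \eqref{fac}, $P_k$ has a real root on each side of $x_j$.

Together with (i) and (ii), this proves that the roots are simple, and it proves (2) and (3).

{\bf Step 3.} We count the odd $\mu_j$.

Only $P_1$ and $P_4$ can have non-real roots. Put $p=d_1-d_2$ and $p'=d_4-d_3$, so that $p+p'=2\ell+1>0$. The set $J_1$ starts at $1-p$, and $J_4$ starts at $1-p'$. All elements of $J_2$ exceed $p$, and all elements of $J_3$ exceed $p'$. With congruences taken mod $2$, the relevant discs are therefore given by
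\begin{align*}
P_1:&\quad0<j<p,\quad j\equiv p',&\mu_j&=\#\big(J_4\cap(-j,j)\big);\\
P_4:&\quad0<j<p',\quad j\equiv p,&\mu_j&=\#\big(J_1\cap(-j,j)\big).
\end{align*}
This list is symmetric under the relabelling $(1,2)\leftrightarrow(4,3)$. So we may assume $p>p'$, and then $p>|p'|$.
\begin{itemize}
\item If $p'>0$, every $j$ with $1\leq j\leq p'$ occurs once in the list. The relevant set $J_1$ or $J_4$ contains all $j$ integers of parity $j+1$ in $(-j,j)$. Hence $\mu_j=j=\min\{j,d_4\}$.
\item If $p'\leq0$, the listed $j\leq-p'$ have $\mu_j=0$.
\item The other listed $j$ belong to $P_1$. They are $j=2m-p'$ with $\max\{p',0\}<m\leq\ell$, and $\mu_j=\min\{m,d_4\}$.
\end{itemize}
Apart from zeros, the numbers $\mu_j$ are thus $\min\{m,d_4\}$ for $1\leq m\leq\ell$. Since $\ell<p\leq d_1$, we may replace $d_4$ by $h$. By \eqref{nu}, exactly $\nu$ of them are odd. So $\kappa(b)=\nu$, and $\nu_*=\nu$ by Step 1.
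\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{bounds}, $\nu_*=\nu$ and $\kappa_k\leq\lfloor d_k/2\rfloor$, we have
\[
\nu\leq\kappa(b)\leq\nu+\min\{\nu,\lfloor h/2\rfloor\}\leq\nu^+ .
\]
This is (1). Part (2) follows from Proposition \ref{large} and Remark \ref{dual}. In (3), (b) implies (a), because a simple real root stays real when $b$ varies. Two implications remain.

{\bf Step 1.} (c) implies (b).

By Proposition \ref{nev}, only $P_1$ and $P_4$ need be considered. Let $x$ be a real zero or pole of $T$ of order $r$. The $r$ solutions of $T=-it$ that tend to $x$ do so along $r$ equally spaced non-real directions. So $x$ is an end point of at least one arc if $r\geq2$, and of at most one arc if $r\leq2$.

If $\nu=0$, all roots are real and there are no arcs. Hence all roots are simple.

Let $\delta=1$, so that $h=1$. Suppose $d_4=1$; if $d_1=1$, interchange zeros and poles in what follows. All poles of $T$ are real and of order at most two. So the arcs end at distinct real points, and they all start in $\C_+$. In particular $P_1$ has no multiple real root. A multiple root in $\C_+$ would be the starting point of two arcs, and their union would contradict Lemma \ref{K}(3).

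{\bf Step 2.} (a) implies (c).

Suppose that $\kappa$ is constant and (c) fails. Then $\ell\geq1$ and $h\geq2$ by Lemma \ref{degrees}. Take $b$ large, and use the notation of Step 3 of the preceding proof, with $p>p'$. Put $j=2-p'$ if $p'\leq0$, and $j=1$ if $p'>0$. Then $\mu_j=1$, so the roots in $B_j$ are non-real.

Both discs $B_{j\pm1}$ contain real roots. Indeed, if $p'\leq0$, then $j\pm1$ are the first two elements of $J_4$, and they fall under (ii). If $p'>0$, the discs are $B_0$ and $B_2$. Here $B_2$ falls under (ii) when $p'=1$, and $\mu_2=2$ when $p'\geq2$.

So there is a bounded band $\mathcal I$ from $B_{j+1}$ to $B_{j-1}$, with $a=-2(-1)^j$ at both ends. By Lemma \ref{limit}(2) and Hurwitz's theorem, $a-2(-1)^j$ has exactly two zeros in a fixed neighbourhood of $[\lambda_{j+1}-1,\lambda_{j-1}+1]$. These are the non-real roots in $B_j$. Hence
\begin{equation}\label{miss}
a\neq2(-1)^j\quad\text{on }\mathcal I .
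\end{equation}

Non-real roots stay non-real under small changes of $b$. Since $\kappa$ is constant, real roots stay real too. So the real roots, listed in order with multiplicity, are continuous on $(0,\infty)$. Thus $\mathcal I$ continues to an interval $\mathcal I(b)$, possibly a point, between two consecutive members of this list. At its ends $a=-2(-1)^j$ for all $b$.

The set of $b$ for which \eqref{miss} holds is open. Suppose \eqref{miss} fails at $b_0$ and $x\in\mathcal I(b_0)$. Then $x$ is an interior point, so $Q(x)\neq0$. For $b$ near $b_0$, the function $a-2(-1)^j$ has a zero near $x$. This is a zero of $D_+D_-$, so it is real, and \eqref{miss} fails again. Hence \eqref{miss} holds for all $b>0$.

For small $b$, the interval $\mathcal I(b)$ is again a bounded band, since the number of real roots to its right is unchanged. By Proposition \ref{large}(2) and Remark \ref{dual}, $a$ takes both values $\pm2$ on it. This contradicts \eqref{miss}.
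\end{proof}

\begin{remark}\label{sharp}
Let $\n=(n,0,0,n)$, so that $\nu=\lceil n/2\rceil$ and $\nu^+=n$. For $\tau=i$ we have $e_3=0$, so $\wp(z)+\wp(z+\frac{\omega_3}2)$ is the Weierstrass function of the lattice $\frac{1+i}2\Z[i]$. The roots of $Q$ are therefore $-2i$ times the $2n+1$ distinct real roots of $Q^{(n,0,0,0)}(\cdot;i)$. Exactly one of them is real, and $\kappa(1)=\nu^+$.
\end{remark}

\section{Location of (anti)periodic eigenvalues}\label{s5}

The non-real end points of the arcs $\gamma_m$ are roots of $Q$. We now show that the real end points control $\mathcal U(b)$.

\begin{lemma}\label{unitary}
We have $\mathcal U(b)=\{E\in K\cap\R\mid Q(E)\neq0\}$, and each point of this set is an end point of one of the arcs $\gamma_m$.
\end{lemma}

\begin{proof}
If $Q(E)=0$, then $X(E)$ is nilpotent and nonzero. By Proposition \ref{nev}, $s$ and $\tilde s$ do not both vanish. So $M_1$ or $M_\tau$ is not diagonalizable. If $Q(E)\neq0$, both matrices are diagonal in an eigenbasis of $X(E)$, and the monodromy is unitary exactly when $a,c\in[-2,2]$. This proves the first assertion.

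Let $x\in\mathcal U(b)$. By \eqref{TN}, we can write $T=fN_*$, where
\[
(f,N_*)=\Big(\frac{a-2}{a+2},\,N\Big)\ \text{ if }Q(x)>0,\qquad(f,N_*)=\Big(\frac{c-2}{c+2},\,-\frac1N\Big)\ \text{ if }Q(x)<0 .
\]
By \eqref{sign}, $x$ is a zero of $D_+D_-$ in the first case and of $F_+F_-$ in the second. In both cases $f>0$ at the real points near $x$ other than $x$. The function $N_*$ maps $\C_+$ into itself, so it has negative residues at its poles and positive derivative at its zeros.

If $x$ is a zero of $D_+$ or $F_+$, then $f$ has a double zero and $N_*$ has a pole at $x$. So $T\sim-r(E-x)$ with $r>0$, and $T=-it$ has a solution $E=x+it/r+o(t)$ in $\C_+$ as $t\to0$.

If $x$ is a zero of $D_-$ or $F_-$, then $f$ has a double pole and $N_*$ has a zero at $x$. So $T\sim r/(E-x)$ with $r>0$, and $T=-it$ has a solution $E=x+ir/t+o(1/t)$ in $\C_+$ as $t\to\infty$.

In either case $x$ is an end point of an arc, by Proposition \ref{arcs}(1).
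\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By \eqref{sign}, $\sigma_p(L)$ consists of the zeros of $D_+D_-$ at which $Q\neq0$. They are real and simple by Proposition \ref{nev}. This proves (1).

The $\nu$ arcs have $2\nu$ end points, counted with repetition, and exactly $\kappa(b)$ of these are non-real. So (2) follows from Lemma \ref{unitary} and Theorem \ref{main}(1).

By \eqref{sign} and Lemma \ref{unitary},
\[
\sigma_p(L)\cap\{Q>0\}=\mathcal U(b)\cap\{Q>0\},
\]
and this set has at most $\nu$ points. For large $b$, Proposition \ref{large} gives $\nu$ points of $\mathcal U(b)$ with $Q<0$, and by (2) there are no others. By Remark \ref{dual}, for small $b$ the set $\mathcal U(b)$ consists of $\nu$ points with $Q>0$. This proves (3).
\end{proof}

\end{document}
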